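\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition*}{Proposition}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\vol}{\operatorname{vol}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{{\bf On topology and laminarity in higher dimension}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct smooth analytic surfaces in the unit ball of $\Cc^3$ whose Betti numbers are negligible compared with the volume, and whose limit current has no holomorphic disc in its support. Laminarity is recovered when the topology is controlled in every sub-ball.
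\end{abstract}

\begin{center}
{\bf Topologie et laminarit\'e en dimension sup\'erieure}
\end{center}

\renewcommand{\abstractname}{R\'esum\'e}
\begin{abstract}
Nous construisons des surfaces analytiques lisses de la boule unit\'e de $\Cc^3$, de nombres de Betti n\'egligeables devant le volume, dont le courant limite ne contient aucun disque holomorphe dans son support. On retrouve la laminarit\'e en contr\^olant la topologie dans toutes les sous-boules.
\end{abstract}

\noindent Keywords: currents, laminarity, Betti numbers, Wermer examples, automorphisms.\\
AMS: 32U40, 32E20, 32M17.

\section*{{\bf Introduction}}

This article deals with limits of smooth complex hypersurfaces whose volume tends to infinity. We ask whether a bound on their topology forces some analytic structure on the limit.

For curves it does. If smooth curves in a ball of $\Cc^2$ have genus $O(\mbox{area})$, their normalized currents of integration can only converge to laminar currents. This is de Th\'elin's theorem \cite{dT1}, which followed global results of Bedford and Smillie \cite{BS} and of Dujardin \cite{Du1}. Since the hypothesis is topological, it applies for instance to real algebraic curves with many ovals (see \cite{GW}). Without it there are the examples of Wermer, whose limit contains no disc (see \cite{DS}, \cite{Du2}).

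In higher dimension, the criteria of Dinh \cite{Di} and de Th\'elin \cite{dT2} assume a bound on the curvature. To our knowledge it has remained open whether a bound on the Betti numbers would be enough. We show that it is not, however slowly the Betti numbers are allowed to grow. The limit may even fail to contain a piece of curve.

Let $B$ be the unit ball. For a submanifold $X$ of a neighbourhood of $\overline{B}$, transverse to $\partial B$, we denote by $b(X)$ the sum of the Betti numbers of $X\cap\overline{B}$ with coefficients in $\Zz/2$. It bounds the sum of the rational Betti numbers.

\begin{theorem}\label{ball}
There is a nonzero closed positive $(1,1)$-current $T$ in the unit ball $B$ of $\Cc^3$, whose support contains no nonconstant holomorphic disc, with the following property.

For every function $f$ tending to $+\infty$ at $+\infty$, there are smooth analytic surfaces $S_n$, defined near $\overline{B}$ and transverse to $\partial B$, whose volumes $V_n$ in $B$ tend to infinity, and such that
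$$\frac{[S_n]}{V_n}\longrightarrow T \qquad\mbox{and}\qquad b(S_n)\leq f(V_n).$$
\end{theorem}

Taking products with $\Cc^m$, one sees that Betti numbers in $O(\mbox{volume})$ do not imply laminarity for hypersurfaces of any dimension $\geq 2$.

If the ball is replaced by the whole space, the topology can be removed altogether. Call a hypersurface of $\Cc^k$ {\bf straight} if it is the image of a hyperplane by a holomorphic automorphism of $\Cc^k$.

\begin{theorem}\label{planes}
For every $k\geq 3$ there are straight hypersurfaces $X_n$ of $\Cc^k$ such that $2^{-n}[X_n]$ converges to a nonzero current whose support contains no nonconstant holomorphic disc.
\end{theorem}

The condition $k\geq 3$ is necessary: for $k=2$ the $X_n$ have genus zero, and the limit is laminar by \cite{dT1}.

Sets of Wermer type in $\Cc^k$ were built by Harz, Shcherbina and Tomassini \cite{HST}, by successive branchings along hyperplane sections and with no control of the topology. We use the same kind of recursion, in the form given by Duval and Sibony \cite{DS} (see also \cite{Du2}). The difference lies in the choice of the branch loci, for which our main tool is Anders\'en--Lempert theory. It has been used in a related way by Buzzard and Forn\ae ss \cite{BF} to obstruct discs with an embedded line, and by Alarc\'on and Globevnik \cite{AG} to prescribe the topology of a curve in the ball.

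There is nevertheless a topological criterion. The genus of a curve can only decrease when the ball shrinks, whereas the Betti numbers of a hypersurface can increase, and this is the only obstacle. For a smooth hypersurface $X$ of $B$, let $\beta(X)$ be the supremum of $|\chi(X\cap B')|$ over the closed balls $B'\subset B$ whose boundary is transverse to $X$.

\begin{theorem}\label{criterion}
Let $X$ be a smooth analytic hypersurface of the unit ball $B$ of $\Cc^k$ and let $r<1$. The graph of the Gauss map of $X\cap rB$ has volume at most $C(k,r)\,\beta(X)$.

Consequently, if $X_n$ are smooth hypersurfaces of $B$, of volume $V_n$, with $\beta(X_n)=O(V_n)$, then every limit of $[X_n]/V_n$ is laminar in $rB$.
\end{theorem}

The first section gathers the tools and explains the construction. Theorems \ref{planes} and \ref{ball} are proved in the second, and Theorem \ref{criterion} in the third.

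\section{{\bf Preliminaries}}

\subsection{{\bf Laminar currents}}\label{laminar}

We refer to \cite{BLS} and \cite{Di}. A positive $(1,1)$-current is {\bf uniformly laminar} in a polydisc if it is an integral of currents of integration on disjoint holomorphic graphs of codimension one. It is {\bf laminar} if it is an increasing limit of currents which are locally of this form on open subsets. The support of a nonzero laminar current thus contains pieces of hypersurfaces.

For the last assertion of Theorem \ref{criterion} we need the curvature criterion of \cite{dT2}, in the following special case.

\begin{theorem*}
Let $M_n$ be smooth analytic hypersurfaces of a ball of $\Cc^k$, such that the graph of the Gauss map of $M_n$ has volume $O(\vol M_n)$. Then every limit of $[M_n]/\vol M_n$ is laminar.
\end{theorem*}

We normalize $dd^c$ so that $dd^c\log|P|=[P=0]$. The unit disc is denoted by $\Delta$, and the disc of centre $a$ and radius $s$ by $\Delta(a,s)$. Homology has coefficients in $\Zz/2$.

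\subsection{{\bf Outline of the proof}}

In Wermer's construction, one passes from $X_n=\{P_n=0\}$ to
$$X_{n+1}=\{P_n^2=\epsilon_nF_n\}.$$
This is a double cover of $X_n$, very close to $X_n$ on a large ball, and branched along $\{F_n=0\}$. A disc of $X_n$ on which $F_n$ has a simple zero does not lift to $X_{n+1}$.

Suppose that $X_n$ is straight and that $F_n$ is a coordinate on $X_n\simeq\Cc^{k-1}$, that is, a component of an automorphism. Then $X_{n+1}$ is straight again. When $k=2$, a coordinate vanishes at one point and obstructs very few discs. When $k\geq 3$, we shall see that a single coordinate can have a simple zero on every disc of a compact family. This gives Theorem \ref{planes}.

For $k=3$, the intersection $D=X_n\cap\overline{B}$ has no homology in degree $\geq 2$, but its first Betti number may be enormous. We then find a curve $Y\subset D$ which has exactly the homology of $D$. By Smith theory, the cyclic cover of degree $2^m$ branched along $Y$ still has this homology. Placed close to $D$, it has almost the same normalized current and about $2^m$ times the volume. This gives Theorem \ref{ball}.

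\subsection{{\bf Some Anders\'en--Lempert theory}}\label{AL}

We use the theory of \cite{AL} through the following theorem of Forstneri\v{c} and Rosay (\cite[Theorem 2.1]{FR}, see also \cite[Theorem 4.12.1]{F}).

\begin{theorem*}
Let $K$ be a compact subset of $\Cc^p$, $p\geq 2$, and let $\Theta_t$, $t\in[0,1]$, be a continuous family of injective holomorphic maps from a neighbourhood of $K$ to $\Cc^p$, with $\Theta_0=\mathrm{id}$. If $\Theta_t(K)$ is polynomially convex for every $t$, then $\Theta_1$ is a uniform limit on $K$ of automorphisms of $\Cc^p$.
\end{theorem*}

We also use a standard consequence of Runge's theorem: if an entire function sends finitely many polynomially convex compact sets into pairwise disjoint closed discs, then their union is polynomially convex.

\section{{\bf Proof of Theorems \ref{ball} and \ref{planes}}}

\subsection{{\bf A coordinate which cuts a family of discs}}

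\begin{lemma}\label{cut}
Let $g$ be an entire function on $\Cc^p$, $p\geq 2$. Let $\DD$ be a family of holomorphic maps $\varphi:\Delta\to\Cc^p$, compact for locally uniform convergence, such that $(g\circ\varphi)'(0)\neq 0$ for all $\varphi\in\DD$. Then there is an automorphism $\psi=(\psi_1,\dots,\psi_p)$ of $\Cc^p$ such that $\psi_1\circ\varphi$ has a simple zero for every $\varphi\in\DD$.
\end{lemma}

\begin{proof}
We first find finitely many disjoint boxes such that each disc crosses one of them.

Fix $\varphi_0\in\DD$ and put $a=g(\varphi_0(0))$. Since $dg\neq 0$ at $\varphi_0(0)$, there is an affine map $w:\Cc^p\to\Cc^{p-1}$, vanishing at this point, such that $h=(g,w)$ is injective near a closed ball $Q$ centred there. We put the maximum norm on $\Cc^{p-1}$. Choose $r>0$ so that the polydisc $\Pi=\{|\zeta-a|\leq r,\ |w|\leq r\}$ lies in the image by $h$ of the interior of $Q$. For every closed polydisc $\Pi'\subset\Pi$, the set $Q\cap h^{-1}(\Pi')$ is polynomially convex, because $h$ is entire.

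By Rouch\'e's theorem, there are $s\in(0,r)$ and a neighbourhood $\mathcal{V}$ of $\varphi_0$ in $\DD$ with the following property. For each $\varphi\in\mathcal{V}$ there is a holomorphic map $\sigma:\Delta(a,s)\to\Delta$ such that
$$g\circ\varphi\circ\sigma(\zeta)=\zeta\qquad\mbox{and}\qquad\varphi\circ\sigma(\zeta)\in Q\cap h^{-1}(\Pi).$$

Cover $\DD$ by finitely many such neighbourhoods $\mathcal{V}_1,\dots,\mathcal{V}_m$, and give the index $i$ to the corresponding data. Choose {\it pairwise disjoint} closed discs $\overline{\Delta}(b_i,\eta)\subset\Delta(a_i,s_i)$, and set
$$K_i=Q_i\cap\{|g-b_i|\leq\eta,\ |w_i|\leq r_i\},\qquad K=K_1\cup\dots\cup K_m.$$
For $\varphi\in\mathcal{V}_i$, the map $\varphi\circ\sigma$ sends $\overline{\Delta}(b_i,\eta)$ into $K_i$.

Let $c_i\in K_i$ be the point where $h_i=(b_i,0)$. For $0<t\leq 1$, define $\Theta_t$ near $K_i$ as the homothety of centre $c_i$ and ratio $t$ in the coordinates $h_i$. These maps are injective on a fixed neighbourhood of $K$, and $\Theta_1=\mathrm{id}$. The sets $\Theta_t(K_i)$ are polynomially convex and $g$ sends them into disjoint discs, so $\Theta_t(K)$ is polynomially convex. By paragraph \ref{AL}, each $\Theta_t$ is a uniform limit on $K$ of automorphisms.

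Take now linear coordinates $(z_1,z')$ in which the points $z'(c_i)$ are distinct and $\partial g/\partial z_1(c_i)\neq 0$ for all $i$. By prescribing the $1$-jets of a polynomial $q$ at the points $z'(c_i)$, we obtain a function $L=z_1-q(z')$ with
$$L(c_i)=0,\qquad dL(c_i)=\lambda_i\,dg(c_i),\qquad\lambda_i\neq 0.$$
Then $L\circ\Theta_t=t\lambda_i(g-b_i)+O(t^2)$ on $K_i$. Fixing $t$ small, and then an automorphism $\Theta$ close enough to $\Theta_t$ on $K$, we get
$$|L\circ\Theta-t\lambda_i(g-b_i)|<t|\lambda_i|\eta\quad\mbox{on }K_i,\qquad i=1,\dots,m.$$
If $\varphi\in\mathcal{V}_i$, Rouch\'e's theorem shows that $L\circ\Theta\circ\varphi\circ\sigma$ has exactly one zero in $\Delta(b_i,\eta)$, counted with multiplicity. So $\psi=(L,z')\circ\Theta$ has the required property.
\end{proof}

\subsection{{\bf Construction of the hypersurfaces $X_n$}}

Let $k\geq 3$ and $p=k-1$. For $n\geq 0$, let $B_n$ be the closed ball of $\Cc^k$ of centre $0$ and radius $n+1$, and let $j(n)\in\{1,\dots,k\}$ be congruent to $n$ modulo $k$. A holomorphic map $\varphi:\Delta\to B_n$ will be called an {\bf $n$-disc} if
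$$|(z_{j(n)}\circ\varphi)'(0)|\geq\frac{1}{n+1}.$$
By Montel's theorem, the $n$-discs form a compact family.

We build by induction numbers $\delta_n>0$ and automorphisms $(Z_n,P_n):\Cc^k\to\Cc^p\times\Cc$. The hypersurfaces $X_n=\{P_n=0\}$ will therefore be straight. We start with the identity, so that $P_0=z_k$, and with $\delta_0=1/2$.

Suppose that step $n$ is done. Identify $X_n$ with $\Cc^p$ by $Z_n$, and apply Lemma \ref{cut} to the function $g=z_{j(n)}|_{X_n}$ and to the family of $n$-discs contained in $X_n$. Write $\psi\circ Z_n=(F_n,H_n)$, with $F_n$ scalar. Then $(F_n,H_n,P_n)$ is an automorphism of $\Cc^k$, and $F_n$ has a simple zero on every $n$-disc contained in $X_n$.

\begin{lemma}\label{nodisc}
If $\epsilon>0$ is small enough, the set $\{|P_n^2-\epsilon F_n|\leq\epsilon^2\}$ contains no $n$-disc.
\end{lemma}

\begin{proof}
Otherwise it contains an $n$-disc $\varphi_\epsilon$ for a sequence of $\epsilon$ tending to $0$, and we may assume that $\varphi_\epsilon$ converges to an $n$-disc $\varphi$. As $F_n$ is bounded on $B_n$, we have $P_n\circ\varphi=0$. Hence $F_n\circ\varphi$ has a simple zero. On the other hand, $F_n\circ\varphi$ is the locally uniform limit of the functions $(P_n\circ\varphi_\epsilon)^2/\epsilon$, whose zeros have even order. This contradicts Hurwitz's theorem.
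\end{proof}

We choose $\epsilon_n$ as in this lemma, and so small that
$$\epsilon_n\sup_{B_n}|F_n|\leq\frac{\delta_n^2}{2},\qquad\epsilon_n^2\leq\min\Big(\frac{\delta_n^2}{2},\ \exp(-4^{n+1})\Big).$$
We then set
$$P_{n+1}=P_n^2-\epsilon_nF_n,\qquad Z_{n+1}=(P_n,H_n),\qquad\delta_{n+1}=\epsilon_n^2.$$
The map $(Z_{n+1},P_{n+1})$ is an automorphism, since $F_n=(P_n^2-P_{n+1})/\epsilon_n$. This completes the induction.

\subsection{{\bf Passage to the limit}}

Our choices give, at every point of $B_n$,
\begin{equation}\label{out}
|P_n|>\delta_n\quad\Longrightarrow\quad|P_{n+1}-P_n^2|\leq\tfrac12|P_n|^2\ \mbox{ and }\ |P_{n+1}|>\delta_{n+1},
\end{equation}
\begin{equation}\label{max}
\max(|P_{n+1}|,\delta_{n+1})\leq 2\max(|P_n|,\delta_n)^2.
\end{equation}
Consider the plurisubharmonic functions
$$u_n=2^{-n}\log|P_n|,\qquad v_n=2^{-n}\log\big(2\max(|P_n|,\delta_n)\big).$$
By (\ref{max}), $v_{n+1}\leq v_n$ on $B_n$. So $v_n$ converges to a function $u$ which is plurisubharmonic or identically $-\infty$.

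Let $U_m$ be the set of interior points of $B_m$ where $|P_m|>\delta_m$, and let $E$ be the complement of $\bigcup U_m$. On $U_m$ and for $n\geq m$, (\ref{out}) shows that $u_n$ is pluriharmonic, that $v_n=u_n+2^{-n}\log 2$ and that $|u_{n+1}-u_n|\leq 2^{-n-1}\log 2$. Thus $u$ is pluriharmonic outside $E$, and $u_n\to u$ there. In particular $u\not\equiv-\infty$.

At a point of $E$ we have $|P_n|\leq\delta_n\leq\exp(-4^n)$ for large $n$, so $u=-\infty$. Hence $E=\{u=-\infty\}$ has measure zero. The functions $u_n\leq v_n$ are locally uniformly bounded above and converge to $u$ almost everywhere. Being plurisubharmonic, they converge in $L^1_{loc}$, and
$$2^{-n}[X_n]=dd^cu_n\longrightarrow T_\infty=dd^cu,\qquad\operatorname{supp}T_\infty\subset E.$$

Let us check that $T_\infty\neq 0$. On the unit circle of the $z_k$-axis, (\ref{out}) shows by induction that $|P_n|>\delta_n$ and that $P_n$ has winding number $2^n$. So $P_n$ vanishes at a point $x_n$ of $B_0$. By (\ref{out}) again, $|P_m(x_n)|\leq\delta_m$ for all $m\leq n$. Any cluster point of $(x_n)$ therefore lies in $E$. Thus $u$ takes the value $-\infty$ and is not pluriharmonic.

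Finally, suppose that $\varphi:\Delta\to E$ is holomorphic and nonconstant. After restricting it to a smaller disc, we may assume that it is bounded and that $(z_j\circ\varphi)'(0)\neq 0$ for some $j$. It is then an $n$-disc for every large $n$ with $j(n)=j$. As its image avoids $U_{n+1}$, it lies in $\{|P_{n+1}|\leq\epsilon_n^2\}$, which Lemma \ref{nodisc} forbids. This proves Theorem \ref{planes}.

\subsection{{\bf Moving a planar graph into a domain}}

The next two paragraphs produce the branch curve needed for Theorem \ref{ball}. For $b\geq 1$, let $G\subset\Rr^2\subset\Cc^2$ be the union of the boundaries of the squares $[i-1,i]\times[0,1]$, $1\leq i\leq b$.

\begin{lemma}\label{graph}
Let $\Omega\subset\Cc^2$ be a connected open set and let $\gamma_1,\dots,\gamma_b$ be loops in $\Omega$. There is an automorphism $\Phi$ of $\Cc^2$ such that $\Phi(G)\subset\Omega$ and the image of the boundary of the $i$-th square is homotopic to $\gamma_i$ in $\Omega$.
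\end{lemma}

\begin{proof}
After an affine change of coordinates, $\Omega$ contains the rectangle $[0,b]\times[0,1]$. Take a segment $I_i$ in the interior of the lower side of each square. We deform these segments through smooth arcs $\alpha_i^t:I_i\to\Cc^2$, $t\in[0,1]$, equal to the inclusion $s\mapsto(s,0)$ for $t=0$ and near the ends. We ask that for $t=1$ the arcs lie in $\Omega$ and that the $i$-th modified square be homotopic to $\gamma_i$. By general position in $\Rr^4$, we may assume that the arcs are immersed and that the modified graph is embedded for every $t$.

Extend this deformation to a neighbourhood of $G$ in $\Rr^2$. Near $I_i$ we set
$$f_t(s,s')=\alpha_i^t(s)+s'\,\frac{(-\overline{\tau}_2,\overline{\tau}_1)}{|\tau|^2},\qquad\mbox{where }\tau=\partial_s\alpha_i^t(s),$$
and near the rest of $G$ we set $f_t=\mathrm{id}$. Then $\det(\partial_sf_t,\partial_{s'}f_t)=1$ on $G$. By the Weierstrass theorem, $f_t$ can be approximated in $C^1$ norm near $G$, uniformly in $t$, by a continuous path of polynomial maps $R_t:\Cc^2\to\Cc^2$ of degree at most some $N$, with $R_0=\mathrm{id}$.

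Let $\mathcal{P}$ be the space of polynomial maps of degree at most $N$. Let $W\subset\mathcal{P}$ be the open set of those which are injective on $G$ and whose Jacobian does not vanish on $G$. If the approximation is good enough, the path $R_t$ lies in $W$, and $R_1(G)$ lies in $\Omega$ with the required homotopy classes. It remains to make the images of $G$ polynomially convex.

Let $\Lambda$ be the union of the complex lines which contain the edges of $G$. For distinct $x,y\in\Lambda$, the equation $R(x)=R(y)$ imposes two independent linear conditions on $R\in\mathcal{P}$, and the pairs $(x,y)$ depend on two parameters. So there is a proper algebraic subset $A\subset\mathcal{P}$ such that a map $R\notin A$ identifies only finitely many pairs of points of $\Lambda$.

For such an $R$, the set $R(G)$ is polynomially convex. Indeed, its hull lies in the algebraic curve $R(\Lambda)$, whose normalization is the disjoint union of the lines of $\Lambda$. Let $\ell$ be one of them. The conductor of the normalization provides a nonzero polynomial $c$ on $\ell$ with the following property: for every polynomial $q$ on $\ell$, the function equal to $cq$ on $\ell$ and to $0$ on the other lines is the pull-back by $R$ of a polynomial of $\Cc^2$. Now $G\cap\ell$ is a segment. If $x\in\ell\setminus G$ and $c(x)\neq 0$, we can therefore choose $q$ with $|cq(x)|>\sup_{G\cap\ell}|cq|$, and $R(x)$ is not in the hull. The hull is thus the union of $R(G)$ and a finite set. As each of its components meets $R(G)$, it is equal to $R(G)$.

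Since $A$ has real codimension at least two, we can join the identity to a map arbitrarily close to $R_1$ by a path in $W$ which avoids $A$ for $t>0$. The set $G\subset\Rr^2$ is itself polynomially convex. By compactness, the maps of the path are injective on a common neighbourhood of $G$ in $\Cc^2$. The theorem of paragraph \ref{AL} then gives $\Phi$.
\end{proof}

\subsection{{\bf A curve which carries the homology}}

Let $\rho$ be a smooth strictly plurisubharmonic exhaustion function of $\Cc^2$ for which $1$ is a regular value, and let $D=\{\rho\leq 1\}$. The critical points of a strictly plurisubharmonic Morse function have index at most $2$. Up to homotopy, $\Cc^2$ is therefore obtained from $D$ by attaching cells of dimension at most $2$, and the exact sequences of the pair $(\Cc^2,D)$ give
\begin{equation}\label{runge}
H_i(D)=0\ \mbox{ for }i\geq 2,\qquad H^2(D;\Zz)=0.
\end{equation}

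\begin{lemma}\label{curve}
For small $\eta>0$, there is a smooth closed complex curve $Y'$ in $\{\rho<1+\eta\}$, transverse to $\partial D$, such that $Y=Y'\cap D$ satisfies $H_*(D,Y)=0$.
\end{lemma}

\begin{proof}
We treat separately each of the finitely many components $D_0$ of $D$. Let $b=\dim H_1(D_0)$, and suppose first that $b\geq 1$. Lemma \ref{graph} gives an automorphism $\Phi$ which sends $G$ into the interior of $D_0$ and induces an isomorphism $H_1(G)\to H_1(D_0)$.

In the coordinates $x=z_1+iz_2$, $y=z_1-iz_2$, the plane $\Rr^2$ is $\{y=\overline{x}\}$. The compact set $x(G)$ has zero area. By the theorems of Hartogs--Rosenthal and Runge, $\overline{x}$ can be approximated on it by a rational function $q$ whose finite poles are among the centres of the $b$ squares. Adding small polar parts, we may assume that every centre is a pole. The graph $\{y=q(x)\}$ is then a smooth closed curve of $\Cc^2$, and it retracts by deformation onto its part above $x(G)$, which is close to $G$.

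Apply $\Phi$, followed by a small generic translation. We obtain a smooth closed curve $C$, transverse to $\partial D$, and a connected graph $G'\subset C\cap D_0$ such that
$$H_1(G')\to H_1(C)\qquad\mbox{and}\qquad H_1(G')\to H_1(D_0)$$
are isomorphisms. If $b=0$, the same holds with $G'$ an interior point of $D_0$ and $C$ a generic line through it.

Let $Y_0$ be the component of $C\cap D$ which contains $G'$. The function $\rho|_C$ is a strictly subharmonic exhaustion, so $C$ is obtained from $C\cap D$ by attaching cells of dimension at most $1$. Hence $H_1(Y_0)\to H_1(C)$ is injective. It follows that $H_1(G')\to H_1(Y_0)$ is an isomorphism, and then so is $H_1(Y_0)\to H_1(D_0)$. Both $Y_0$ and $D_0$ are connected, and neither has homology in degree $\geq 2$. Thus $H_*(D_0,Y_0)=0$.

Near $D_0$, we take for $Y'$ the component of $C\cap\{\rho<1+\eta\}$ which contains $Y_0$. For small $\eta$, it meets $D$ exactly along $Y_0$.
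\end{proof}

\subsection{{\bf Construction of the surfaces $S_n$}}

\begin{proposition*}
Let $X$ be a straight surface of $\Cc^3$ which meets $B$ and is transverse to $\partial B$, and let $d$ be a power of $2$. For small $\epsilon>0$ there are smooth analytic surfaces $S^\epsilon$ in a neighbourhood of $\overline{B}$, transverse to $\partial B$, such that $b(S^\epsilon)=b(X)$ and, as $\epsilon\to 0$,
$$[S^\epsilon]\to d\,[X]\ \mbox{ in }B,\qquad\vol(S^\epsilon\cap B)\to d\,\vol(X\cap B).$$
\end{proposition*}

\begin{proof}
Take global coordinates $(Z,P)\in\Cc^2\times\Cc$ on $\Cc^3$ in which $X=\{P=0\}$. Let $\varrho(Z,P)$ be the square of the Euclidean norm, written in these coordinates. The previous paragraph applies to $\rho=\varrho(\cdot,0)$, and $D$ is identified with $X\cap\overline{B}$. Let $Y'$ and $Y$ be given by Lemma \ref{curve}.

For small $\eta$, the open set $D'=\{\rho<1+\eta\}$ is Stein and retracts by deformation onto $D$. By (\ref{runge}) and the solution of the second Cousin problem, $Y'$ is the divisor of a holomorphic function $F$ on $D'$. Since $dF\neq 0$ along $Y'$, the surface
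$$M_d=\{(Z,w)\in D'\times\Cc\ :\ w^d=F(Z)\}$$
is smooth. Since $Y'$ is transverse to $\partial D$, the number $1$ is a regular value of $\rho$ on $M_d$. Put $D_d=M_d\cap\{\rho\leq 1\}$, and identify $Y$ with $D_d\cap\{w=0\}$.

Let us compute the homology of $D_d$. The map $w\mapsto w^2$ makes $D_{2e}$ a double cover of $D_e$ branched exactly along $Y$. Triangulate the pair $(D_e,Y)$ and lift the triangulation. The transfer and the projection give Smith's exact sequence of chain complexes modulo $2$:
$$0\to C_*(D_e,Y)\to C_*(D_{2e},Y)\to C_*(D_e,Y)\to 0.$$
We have $D_1\simeq D$ and $H_*(D,Y)=0$. By induction $H_*(D_d,Y)=0$, so that
$$H_*(D_d)\simeq H_*(Y)\simeq H_*(D).$$

We now embed $M_d$ in $\Cc^3$ by $(Z,w)\mapsto(Z,P)=(Z,\epsilon w)$. On the compact set $M'=M_d\cap\{\rho\leq 1+\eta/2\}$, the functions $\rho_\epsilon(Z,w)=\varrho(Z,\epsilon w)$ converge smoothly to $\rho$. For small $\epsilon$, the image $S^\epsilon$ of $M'\cap\{\rho_\epsilon<1+\eta/4\}$ is therefore a closed submanifold of the ball $\{\varrho<1+\eta/4\}$. It is transverse to $\partial B$, and $S^\epsilon\cap\overline{B}\simeq M'\cap\{\rho_\epsilon\leq 1\}$ is diffeomorphic to $D_d$. Hence $b(S^\epsilon)=b(X)$. Finally, the embeddings converge smoothly on $M'$ to the projection onto $X$, which has degree $d$. This gives the two limits.
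\end{proof}

We can now prove Theorem \ref{ball}. Take the surfaces $X_n$ and the current $T_\infty$ of Theorem \ref{planes}, with $k=3$. Almost every sphere centred at $0$ is transverse to all the $X_n$ and carries no mass of $T_\infty$. Choose one which is large enough to surround some mass of $T_\infty$. After a homothety, it is $\partial B$. Then
$$\frac{[X_n]}{\vol(X_n\cap B)}\longrightarrow T\quad\mbox{in }B,$$
where $T$ is a positive multiple of $T_\infty|_B$. Its support contains no disc.

For each large $n$, choose a power of two $d_n$ such that $f(t)\geq b(X_n)$ for all $t\geq\frac12d_n\vol(X_n\cap B)$. Apply the proposition to $X_n$ and $d_n$, and let $S_n=S^\epsilon$. If $\epsilon$ is small enough, depending on $n$, then $V_n\geq\frac12d_n\vol(X_n\cap B)$ and $[S_n]/V_n\to T$. In particular $V_n\to\infty$, and
$$b(S_n)=b(X_n)\leq f(V_n).$$
This proves Theorem \ref{ball}. We do not know whether the numbers $b(S_n)$ can be taken bounded.

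\section{{\bf Proof of Theorem \ref{criterion}}}

Write $k=p+1$ and $\beta=\beta(X)$. After shrinking $B$ slightly, we may assume that $X$ extends beyond $\overline{B}$. The constants $C_i$ depend only on $p$.

\subsection{{\bf The mean Euler characteristic}}

We start with a classical formula of integral geometry (see \cite{Gr} for formulas of this kind). If $v$ is normal to $X$ at $x$, the shape operator $A_v$ has eigenvalues $\pm\kappa_1|v|,\dots,\pm\kappa_p|v|$, where the $\kappa_i\geq 0$ depend only on $x$. Let $\sigma_j$ be the $j$-th elementary symmetric function of the $\kappa_i^2$, with $\sigma_0=1$. Then
$$\det(I-A_v)=\sum_{j=0}^p(-1)^j\sigma_j|v|^{2j},$$
while the volume element of the graph of the Gauss map is $\prod(1+\kappa_i^2)=\sum\sigma_j$ times that of $X$. So we have to bound the integrals of the $\sigma_j$.

Let $\chi(a,s)$ be the Euler characteristic of $X\cap\overline{B}(a,s)$. The critical points of $|x-a|^2$ on $X$ correspond to the normal vectors $(x,v)$ with $x+v=a$, and the Hessian there is $2(I-A_v)$. For fixed $s$ and almost every $a$, Morse theory shows that $\chi(a,s)$ is the sum of the signs of $\det(I-A_v)$ over those with $|v|<s$. This determinant is also the Jacobian of $(x,v)\mapsto x+v$. The area formula thus gives
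\begin{equation}\label{mean}
\int\phi(a)\chi(a,s)\,da=\int_X\int_{|v|<s}\phi(x+v)\sum_{j=0}^p(-1)^j\sigma_j(x)|v|^{2j}\,dv\,dx
\end{equation}
for every continuous function $\phi$ on $B$ whose support is at distance more than $s$ from $\partial B$.

\subsection{{\bf Bound for the curvature}}

Let $\theta\in(0,1/4)$, to be fixed later. For a ball $B(c,R)\subset B$, put
$$e(c,R)=R^{-2p}\sum_{j=0}^p(\theta R)^{2j}\int_{X\cap B(c,R)}\sigma_j.$$
Take a $4/R$-Lipschitz function $\phi$ with values in $[0,1]$, equal to $1$ on $B(c,R/2)$ and to $0$ outside $B(c,3R/4)$. Set $m_j=R^{-2p}(\theta R)^{2j}\int_X\phi\,\sigma_j$.

We apply (\ref{mean}) with $s=t\theta R$, where $1/2\leq t\leq 1$. The left-hand side is at most $C_1\beta R^{2p+2}$ in absolute value. On the right, $|\phi(x+v)-\phi(x)|$ is at most $4\theta$, and vanishes if $x\notin B(c,R)$. Dividing by $\pi s^2R^{2p}$, we obtain
$$\Big|\sum_{j=0}^p\frac{(-1)^j}{j+1}\,m_j\,t^{2j}\Big|\leq C_2\theta^{-2}\beta+4\theta\,e(c,R).$$
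The coefficients of a polynomial of degree at most $2p$ are controlled by its values on $[1/2,1]$. As $e(c,R/2)\leq 4^p\sum m_j$, we deduce that
\begin{equation}\label{half}
e(c,R/2)\leq C_3\theta^{-2}\beta+C_3\theta\,e(c,R).
\end{equation}

The last term is absorbed by the usual covering argument. Let $M$ be the supremum of $e(c,R/2)$ over the balls such that $B(c,2R)\subset B$. It is finite, because $X$ is smooth up to the boundary. For such a ball, $B(c,R)$ is covered by at most $C_4$ balls $B(c_i,R/4)$ with $c_i\in B(c,R)$. We have $B(c_i,R)\subset B$, so
$$e(c,R)\leq\sum_ie(c_i,R/4)\leq C_4M.$$
With (\ref{half}), this gives $M\leq C_3\theta^{-2}\beta+C_3C_4\theta M$. We fix $\theta$ so that $C_3C_4\theta\leq 1/2$, and conclude that $M\leq C_5\beta$. Covering $rB$ by finitely many balls of radius $(1-r)/4$ centred in $rB$, we get
$$\int_{X\cap rB}\ \sum_{j=0}^p\sigma_j\leq C(k,r)\,\beta(X),$$
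which is the first assertion.

Suppose finally that $\beta(X_n)=O(V_n)$ and that $[X_n]/V_n$ converges to $T$. If $T$ vanishes in $rB$, there is nothing to prove. Otherwise $\vol(X_n\cap rB)$ is bounded below by a positive multiple of $V_n$ for large $n$. The criterion of paragraph \ref{laminar} then applies to $X_n\cap rB$, and $T$ is laminar in $rB$.

\end{document}
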